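\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark*}{Remark}

\newcommand*{\Q}{\mathbb{Q}}
\newcommand*{\Qa}{\overline{\mathbb{Q}}}
\newcommand*{\Z}{\mathbb{Z}}
\newcommand*{\A}{\mathbb{A}}
\newcommand*{\C}{\mathbb{C}}
\newcommand*{\F}{\mathbb{F}}
\newcommand*{\Fa}{\overline{\mathbb{F}}_p}
\newcommand*{\cM}{\mathcal{M}}
\newcommand*{\cA}{\mathcal{A}}
\newcommand*{\cL}{\mathcal{L}}
\newcommand*{\cO}{\mathcal{O}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\GSp}{GSp}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Spec}{Spec}

\title[Abelian varieties isogenous to no Jacobian]{A short construction of an abelian variety over $\Qa$ isogenous to no Jacobian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

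\begin{abstract}
We give a short proof of Tsimerman's theorem that every proper closed subvariety of $A_{g,1}$ misses some isogeny class over $\Qa$. The abelian variety is obtained from one application of Hilbert's irreducibility theorem, with Eisenstein conditions at a single prime. The proof then compares two orders of vanishing of a Siegel modular form.
\end{abstract}

\maketitle

\section{Introduction}

Katz and Oort asked: \emph{is there an abelian variety over $\Qa$ whose isogeny class contains no Jacobian?} In dimension $g\geq 4$ the closed Torelli locus is a proper subvariety of the coarse moduli space $A_{g,1}$ of principally polarized abelian varieties. So a positive answer is contained in the following theorem.

\begin{thm}[Tsimerman \cite{T1}]\label{isogeny}
Let $X\subsetneq A_{g,1}$ be a proper closed subvariety over $\Qa$. There is a point $[A,\lambda]\in A_{g,1}(\Qa)$ such that $A$ is not isogenous to $B$ for any $[B,\lambda']\in X(\Qa)$.
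\end{thm}

The isogenies here need not respect the polarizations.

Chai and Oort \cite{CO} had deduced this statement from the Andr\'e--Oort conjecture. Tsimerman removed the hypothesis by finding CM points for which the method of Klingler and Yafaev works without GRH, and he later proved the conjecture for $A_{g,1}$ \cite{T2}. Masser and Zannier \cite{MZ} gave a different proof, based on isogeny estimates and the Pila--Wilkie theorem. The shortest proof we know, and the closest to ours, is that of Shankar and Tsimerman \cite{ST}. It combines a B\'ezout argument with a theorem of Zywina \cite{Z}, which gives large Galois image at all primes at once. That theorem rests in turn on Faltings' theorems, an effective open image theorem and the large sieve.

Our proof needs large Galois image at only one prime $p$, and Hilbert's irreducibility theorem supplies this. We choose $A$ so that its local coordinates in the moduli space are roots of Eisenstein polynomials of degree at least $e$, with $e$ large. A modular form over $\Q$ that vanishes to order $n$ at $A$ must then vanish to order at least $en$ modulo $p$. This property survives isogenies of degree prime to $p$. Now suppose that a form $F$ of weight $k$ vanishes at a point isogenous to $A$, and factor the isogeny as $A\to A'\to B$, with the $p$-part last. By Galois conjugation, $F$ vanishes at all $n$ images of $A'$ under a Hecke correspondence. The norm of $F$ has weight $kn$ and vanishes to order $n$ at $A'$. B\'ezout's theorem modulo $p$ gives $en\ll kn$, which is false for large $e$.

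Several of these ideas come from earlier work. Over function fields, Shankar and Tsimerman use a curve that is too singular at one point to lie in $X$, together with the fact that prime-to-$p$ Hecke correspondences preserve the singularity. They also report an unpublished result of Poonen on prime-to-$p$ isogenies, and they leave open whether such strong local conditions can be imposed over number fields \cite[\S1.2]{ST}. Our point is an arithmetic version of their curve. Large monodromy is used to turn Hecke orbits into Galois orbits in \cite{P} and \cite{ST}. The Galois theory in Lemma \ref{galois} follows methods of Serre \cite{S1,S2}, and Lemma \ref{local} is an analogue of the Schwarz lemma for Cartesian products in transcendence theory \cite[Ch.~4]{W}. Our contribution is to combine the ramified point with the norm, which removes the need to know the Galois action at any other prime.

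Section 2 collects the classical facts that we use, and Section 3 constructs $A$. In Section 4 we prove the following statement, from which Theorem \ref{isogeny} follows in a few lines.

\begin{thm}\label{main}
Let $g\geq2$ and $k\geq 1$. There is a principally polarized abelian variety $A$ of dimension $g$ over $\Qa$ with the following property. No nonzero Siegel modular form over $\Q$ of level $3$ and weight $k$ vanishes at a point whose underlying abelian variety is isogenous to $A$.
\end{thm}

The earlier proofs give additional information that ours does not. The examples of \cite{CO,T1} have complex multiplication, and those of \cite{MZ} are defined over fields of degree bounded in terms of $g$. Ours have endomorphism ring $\Z$, and their degree grows with $k$.

\section{Notation and Background}

Unless otherwise stated $g\geq 2$. We put $N=g(g+1)/2$.

\subsection{Modular forms and the prime $p$}

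A \emph{level structure} on a principally polarized abelian scheme $A$ is a symplectic isomorphism $(\Z/3\Z)^g\times\mu_3^g\to A[3]$. Principally polarized abelian schemes with level structure have a fine moduli scheme $\cM$, smooth of relative dimension $N$ over $\Z[1/3]$ (see \cite{FC}). Its generic fibre $M$ is geometrically irreducible, with $M(\C)=\Gamma(3)\backslash\mathbb{H}_g$. Let $\omega$ be the determinant of the Hodge bundle. The modular forms in Theorem \ref{main} are the elements of $H^0(M,\omega^k)$.

By the theorem of Satake and Baily--Borel \cite{BB}, the sections of some power $\cL=\omega^w$ embed $M$ as an open subset of a normal projective variety $M^*$, with boundary of codimension $g$. The embedding is defined over $\Q$, since global sections commute with field extension. Let $c$ be the degree of $M^*$. As $g\geq2$, we have
\[H^0(M,\cL^k)=H^0(M^*,\cO(k)).\]
We call the elements of this $\Q$-vector space \emph{forms of degree $k$}.

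For every sufficiently large prime $p$, the closure $\cM^*$ of $M^*$ in projective space over $\Z_{(p)}$ has geometrically integral special fibre and contains $\cM_{\Z_{(p)}}$ as an open subscheme. This is the usual spreading out \cite[8.8.2, 8.10.5, 9.7.7]{EGA}. We fix such a prime with $p\equiv1\pmod 3$. From now on $\cM$ is regarded as a scheme over $\Z_{(p)}$, and $\cL$ is extended to it as $\cO(1)$.

\begin{lemma}\label{bezout}
Let $G$ be a nonzero form of degree $k$. After multiplication by a power of $p$, it extends to $\cM$, and its reduction modulo $p$ vanishes to order at most $ck$ at every point of $\cM(\Fa)$.
\end{lemma}

\begin{proof}
Since $\cM^*$ is flat and projective, $\Lambda=H^0(\cM^*,\cO(k))$ is a $\Z_{(p)}$-lattice in the space of forms of degree $k$, and the kernel of restriction to the special fibre is $p\Lambda$. Scale $G$ to lie in $\Lambda\setminus p\Lambda$. The geometric special fibre is integral of degree $c$, so $G$ cuts out on it an effective cycle of degree $ck$. The order of vanishing at a smooth point of the fibre is the multiplicity of this cycle there. By B\'ezout's theorem, the multiplicity is at most the degree.
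\end{proof}

\subsection{Isogenies of $p$-power degree}\label{hecke}

Let $(A,\lambda)$ be principally polarized, and let $d\geq 1$ be invertible on the base. A subgroup $H\subset A[d]$ is \emph{Lagrangian} if it is its own orthogonal complement for the Weil pairing. These subgroups are exactly the kernels of the isogenies $\phi$ from $A$ to principally polarized $(B,\lambda')$ with $\phi^*\lambda'=d\lambda$ \cite[\S23]{Mu}. This equation determines $\lambda'$, and we always give $A/H$ this polarization.

Fix $r\geq0$ and a $\GSp_{2g}(\Z_p)$-orbit of Lagrangian subgroups of $(\Z/p^r\Z)^{2g}$, and let $n$ be the size of the orbit. The pairs $(A,H)$, with $A$ a point of $M$ and $H\subset A[p^r]$ in the given orbit, form a finite \'etale cover $\pi_1\colon Y\to M$ of degree $n$, defined over $\Q$. Since $p^r\equiv1\pmod3$, the quotient $A/H$ inherits a level structure, and this defines a second map $\pi_2\colon Y\to M$ over $\Q$. It is also \'etale, being given on $\mathbb{H}_g$ by elements of $\GSp_{2g}(\Q)^+$. Pulling back differentials along $A\to A/H$ gives an isomorphism $\pi_2^*\cL\cong\pi_1^*\cL$.

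\begin{lemma}\label{norm}
Let $x\in M(\Qa)$, and let $F$ be a nonzero form of degree $k$ that vanishes on $\pi_2(\pi_1^{-1}(x))$. Then some nonzero form of degree $kn$ vanishes to order at least $n$ at $x$.
\end{lemma}

\begin{proof}
View $\pi_2^*F$ as a section of $\pi_1^*\cL^k$, and let $G\in H^0(M,\cL^{kn})$ be its norm along $\pi_1$. \'Etale locally at $x$, the form $G$ is the product of the restrictions of $\pi_2^*F$ to the $n$ sheets of $Y$. Each factor vanishes at $x$. None vanishes identically, because $\pi_2$ is \'etale and $M$ is irreducible.
\end{proof}

\subsection{Isogenies of degree prime to $p$}\label{disc}

Fix a point $z\in\cM(\Fa)$. Lift a regular system of parameters of $\cM_{\F_p}$ at $z$ to functions $t_1,\dots,t_N$ on an open neighbourhood $U\subset\cM$. After shrinking $U$, the map $t\colon U\to\A^N_{\Z_{(p)}}$ is \'etale. Let $W$ be the ring of Witt vectors of $\Fa$. The completed local ring of $\cM_W$ at $z$ is
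\[R=W[[t_1,\dots,t_N]].\]
Let $\cA$ be the universal abelian scheme over $R$. The ring $R$ is strictly henselian, so the prime-to-$p$ torsion of any abelian scheme over $R$ is constant.

\begin{lemma}\label{etale}
Let $p\nmid m$, let $H\subset\cA[m]$ be Lagrangian, and give $\cA/H$ any level structure. The classifying map $\psi\colon\Spec R\to\cM_W$ of $\cA/H$ identifies $R$ with the completed local ring of $\cM_W$ at a point $z'\in\cM(\Fa)$.
\end{lemma}

\begin{proof}
\'Etale subgroups and level structures lift uniquely to deformations. Hence division by $H$ maps deformations of the principally polarized variety $\cA_z$ to deformations of $\cA_z/H$. Division by $\cA_z[m]/H$ is an inverse to this map. So $\psi$ is an isomorphism of universal deformation rings.
\end{proof}

\section{Producing a Highly Ramified Point}\label{point}

We want a point of $M(\Qa)$ that reduces to $z$, has very ramified coordinates, and has large $p$-adic Galois image. We first write down a family of points with the first two properties, indexed by $b\in\Z^N$, and then choose $b$ to obtain the third.

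Fix an integer $e>p$ and distinct primes $e_1,\dots,e_N\geq e$. Put $E=W[1/p]$, and embed $\Qa$ in an algebraic closure $\overline E$. Given $b\in\Z^N$, choose $a=(a_1,\dots,a_N)\in\Qa^N$ with
\[a_i^{e_i}=p+p^2b_i,\]
and let $L=E(a_1,\dots,a_N)$. These equations are Eisenstein of pairwise coprime degrees, so $[L:E]=e_1\cdots e_N$. Thus the monomials $a^\alpha$ with $0\leq\alpha_i<e_i$ are linearly independent over $E$.

The substitution $t\mapsto a$ is a homomorphism $R\to L$, and it gives a point $y\in U(L)$ with $t(y)=a$. Since $t$ has finite fibres, $y$ is algebraic. Let $K\subset L$ be the number field $\Q(y)$, and let $(A,\lambda)$ be the principally polarized abelian variety over $K$ given by $y$.

We say that $f\in R$ \emph{vanishes to order at least $n$ at $a$} if its Taylor expansion $f(a+u)\in L[[u_1,\dots,u_N]]$ has no terms of degree less than $n$.

\begin{lemma}\label{local}
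If $f\in R$ vanishes to order at least $n$ at $a$, then its reduction in $\Fa[[t_1,\dots,t_N]]$ has no terms of degree less than $en$.
\end{lemma}

\begin{proof}
We may assume $f\ne0$. Put $s_i=t_i^{e_i}-p-p^2b_i$. As $W$ is $p$-adically complete, $W[[t_1^{e_1},\dots,t_N^{e_N}]]=W[[s_1,\dots,s_N]]$. So we can write
\[f=\sum_{0\leq\alpha_i<e_i}t^\alpha f_\alpha(s),\qquad f_\alpha\in W[[s_1,\dots,s_N]].\]
Let $j$ be the least degree of a term occurring in any $f_\alpha$, and let $P_\alpha$ be the part of $f_\alpha$ of degree $j$. Since each $a_i$ is nonzero, the $s_i$ are local coordinates at $a$. In these coordinates the expansion of $f$ at $a$ is
\[\sum_\alpha a^\alpha P_\alpha(s)+(\text{terms of degree}>j).\]
The first sum is nonzero, because the $a^\alpha$ are linearly independent over $E$. Hence $j\geq n$, that is, $f\in(s_1,\dots,s_N)^n$. The lemma follows since $s_i\equiv t_i^{e_i}\pmod p$.
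\end{proof}

To choose $b$ we use two standard results.
\begin{enumerate}
\item[(a)] \emph{Hilbert's irreducibility theorem} \cite[Ch.~9]{S2}. Let $V$ be an irreducible variety of dimension $N$ over $\Q$, not necessarily geometrically irreducible, and let $h\colon V\to\A^N_\Q$ have finite fibres. Then $h^{-1}(b)$ is a single closed point for some $b\in\Z^N$.
\item[(b)] For $p\geq5$, a closed subgroup of $\Sp_{2g}(\Z_p)$ that maps onto $\Sp_{2g}(\F_p)$ is all of $\Sp_{2g}(\Z_p)$. This elementary lemma goes back to Serre; see \cite[Theorem 1]{LSTX}.
\end{enumerate}

Let $K'$ be the field generated over $K$ by all torsion points of $A$ of order prime to $p$.

\begin{lemma}\label{galois}
For some $b\in\Z^N$, the image $\Delta$ of $\Gal(\Qa/K')$ acting on the Tate module $T_pA$ is all of $\GSp_{2g}(\Z_p)$.
\end{lemma}

\begin{proof}
Consider the $\GSp_{2g}(\F_p)$-torsor over $M$ of bases of the $p$-torsion that are symplectic up to a scalar. Its monodromy group contains $\Sp_{2g}(\F_p)$, the reduction of $\Gamma(3)$. The multiplier is the cyclotomic character of $\Q$ modulo $p$, which is surjective. So the torsor is connected, and being smooth it is irreducible. Let $V$ be its restriction to $U_\Q$, and choose $b$ by applying (a) to the map with coordinates $h_i=(t_i^{e_i}-p)/p^2$. The fibre of $V$ over $y$ lies in $h^{-1}(b)$, so it is connected. This says that $\Gal(\Qa/K)$ acts on $A[p]$ through all of $\GSp_{2g}(\F_p)$. Since $K'/K$ is Galois, the reduction $\overline\Delta$ of $\Delta$ is normal in $\GSp_{2g}(\F_p)$.

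Next, $K'\subset L$, because the prime-to-$p$ torsion of $\cA$ is constant. We have $\Gal(E(\mu_{p^\infty})/E)=\Z_p^\times$, and $[L:E]$ is prime to $p(p-1)$ because each $e_i$ is a prime greater than $p$. Hence the $p$-adic cyclotomic character is surjective on $\Gal(\overline E/L)$, and so on $\Gal(\Qa/K')$. In other words, the multiplier maps $\Delta$ onto $\Z_p^\times$.

It remains to show that $\Delta\supset\Sp_{2g}(\Z_p)$. Take $\delta\in\overline\Delta$ whose multiplier is not a square, so that $\delta$ is not a scalar. The group $S=\Sp_{2g}(\F_p)$ is perfect, its proper normal subgroups lie in $\{\pm1\}$, and only scalars centralize it. If $\overline\Delta\cap S\neq S$, then $\sigma\mapsto[\delta,\sigma]$ is a homomorphism $S\to\{\pm1\}$. It must be trivial, which makes $\delta$ a scalar, a contradiction. So $\overline\Delta\supset S$. The closed commutator subgroup of $\Delta$ therefore maps onto $S$, and by (b) it equals $\Sp_{2g}(\Z_p)$.
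\end{proof}

\section{Proofs of Theorems \ref{main} and \ref{isogeny}}

\begin{proof}[Proof of Theorem \ref{main}]
Take $e>\max(p,ck)$, and let $(A,\lambda)$ be as in Section \ref{point}, with $b$ given by Lemma \ref{galois}. Suppose the theorem fails for $A$. Raising the offending modular form to the power $w$, we obtain a nonzero form $F$ of degree $k$ that vanishes at a point $x\in M(\Qa)$. Here $x$ is a principally polarized $(B,\lambda')$ with a level structure, and there is an isogeny $\phi\colon A\to B$ over $\Qa$.

\emph{Factoring the isogeny.} Every endomorphism of $A_{\Qa}$ is defined over a finite extension of $K'$. By Lemma \ref{galois} it commutes with an open subgroup of $\GSp_{2g}(\Z_p)$, so it acts on $T_pA$ as a scalar. Hence $\End(A_{\Qa})=\Z$, and $\phi^*\lambda'=d\lambda$ for some integer $d\geq1$. Write $d=mp^r$ with $p\nmid m$. Then $\ker\phi=H'\times H$, where $H'\subset A[m]$ and $H\subset A[p^r]$ are Lagrangian. Put $A'=A/H'$, and identify $H$ with its image in $A'$. Then $B=A'/H$ as principally polarized varieties. Transport the level structure of $x$ to $A'$ by the isomorphism $A'[3]\to B[3]$, and call the resulting point $y'\in M(\Qa)$.

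\emph{The $p$-part.} The group $H'$ consists of $K'$-rational points. So does $A'[3]$, which lies in the image of $A[3m]$, and $\mu_3\subset K'$. Thus $y'$ is defined over $K'$. The isogeny $A\to A'$ identifies the $p$-adic Tate modules and scales the pairing by a unit. Hence $\Gal(\Qa/K')$ acts on $T_pA'$ through all of $\GSp_{2g}(\Z_p)$.

Let $\pi_1,\pi_2\colon Y\to M$ be the maps of \S\ref{hecke} for the orbit of $H$, and let $n\geq1$ be the degree of $\pi_1$. By what we have just shown, $\Gal(\Qa/K')$ acts transitively on $\pi_1^{-1}(y')$. The section $\pi_2^*F$ is defined over $\Q$ and vanishes at the point $(y',H)$ of this fibre, so it vanishes on the whole fibre. Lemma \ref{norm} gives a nonzero form $G$ of degree $kn$ that vanishes to order at least $n$ at $y'$. Scale $G$ as in Lemma \ref{bezout}.

\emph{The prime-to-$p$ part.} Prime-to-$p$ torsion over $R$ is constant. So $H'$ extends to a Lagrangian subgroup of $\cA[m]$, and the level structure of $y'$ extends to $\cA/H'$. Let $\psi\colon\Spec R\to\cM_W$ and $z'$ be given by Lemma \ref{etale} for this quotient. Then $\psi$ sends the point $t=a$ to $y'$. Trivialize $\psi^*\cL$, and put $f=\psi^*G\in R$. This series vanishes to order at least $n$ at $a$, so by Lemma \ref{local} its reduction has order at least $en$. By Lemma \ref{etale}, that order is the order of vanishing of $G\bmod p$ at $z'$, which is at most $ckn$ by Lemma \ref{bezout}. Therefore
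\[en\leq ckn,\]
contrary to the choice of $e$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{isogeny}]
If $g=1$, then $X$ is finite. There are infinitely many isogeny classes over $\Qa$, since elliptic curves with complex multiplication by different fields are not isogenous. So one of them misses $X$.

Let $g\geq2$. The preimage of $X$ in $M_{\Qa}$ has finitely many Galois conjugates. The closure of their union is a proper closed subset of $M^*$ defined over $\Q$. Some nonzero form of positive degree vanishes on it, and we apply Theorem \ref{main} with the weight of this form.
\end{proof}

\begin{remark*}
The choices of $p$, $U$ and $t$ depend only on $g$, and by Bertrand's postulate we may take each $e_i=O_g(k)$. So the variety in Theorem \ref{main} can be defined over a field of degree $O_g(k^N)$. This order of growth is optimal for that theorem. Indeed, $\dim H^0(M,\omega^k)\gg_g k^N$ for large $k$ divisible by $w$, and any point whose degree is less than this dimension is a zero of a nonzero modular form of weight $k$ over $\Q$.
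\end{remark*}

\end{document}
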